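\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\rho}{\varrho}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{theoremBS}{The Bezdek--Schneider Inequality}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

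\title[The spherical and hyperbolic Kadets problems]{A solution to the spherical and hyperbolic Kadets problems in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kadets, the inradii of convex bodies that cover a Euclidean ball add up to at least the radius of the ball. K.~Bezdek and Schneider proved the same for spherical balls of radius at least $\pi/2$ and left open the case of smaller balls. We solve their problem in $\S^2$ and $\S^3$. For coverings of hyperbolic balls the statement is false, and Akopyan and Karasev asked whether it holds for partitions. We show that it does in $\Hh^2$ and $\Hh^3$. In both results we find all cases of equality.

The two theorems follow from a single sharp lower bound for the inradius of a convex subset of a ball in a space of constant curvature. In spheres of arbitrary dimension, we prove the covering inequality under a symmetry assumption by extending the zone theorem of Jiang and Polyanskii.
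\end{abstract}

\maketitle

\section{Introduction}

Let $M^n(c)$ be the sphere $\S^n$, the Euclidean space $\R^n$, or the hyperbolic space $\Hh^n$, according as $c=1$, $0$, or $-1$. By a \emph{convex body} we mean a compact geodesically convex set that has interior points. The \emph{inradius} $r(K)$ of a compact convex set $K$ is the maximal radius of a ball lying in $K$. A \emph{convex partition} of a ball is a finite family of convex bodies with pairwise disjoint interiors whose union is the ball.

The plank theorem of Tarski \cite{Ta} and Bang \cite{Ban} says, in particular, that planks covering a Euclidean ball of radius $R$ have total width at least $2R$. Kadets \cite{Ka} found that planks can be replaced by arbitrary convex bodies: if $K_1,\dots,K_N$ cover such a ball, then
\begin{equation}\label{Eq:Kadets}
r(K_1)+\dots+r(K_N)\ge R.
\end{equation}
The planar case is due to Ohmann \cite{Oh}, and A.~Bezdek \cite{Be} proved it by Tarski's method, which rests on Archimedes' formula for the area of a spherical band. See \cite{Bal} for a common generalization of the theorems of Bang and Kadets, and \cite{BP, BY} for recent progress on partial coverings by planks.

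K.~Bezdek and Schneider \cite{BS} established \eqref{Eq:Kadets} in $\S^n$ for $R\ge\pi/2$ by comparing volumes. Their problem of removing the restriction on $R$ is recorded in \cite[Problem 6.2]{AK} and stated as a conjecture in \cite[Section 3]{Po}. For coverings by \emph{zones}, that is, by neighborhoods of great spheres, the corresponding statement is part of the solution of Fejes T\'oth's zone conjecture \cite{FT} by Jiang and Polyanskii \cite{JP}. For general convex bodies, to the best of our knowledge, the conjecture was open for every $R<\pi/2$, even in $\S^2$. We confirm it in dimensions two and three.

Let $I$ be a diameter of a ball $B$, and let $I'\subseteq I$ be a segment of length $h>0$. The union of the sections of $B$ by the hyperplanes orthogonal to $I$ at the points of $I'$ will be called a \emph{slice} of $B$ with \emph{axis} $I$ and \emph{thickness} $h$. In a covering of $B$ we may intersect every body with $B$ and discard the intersections without interior points, so we consider only bodies contained in $B$.

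\begin{MainTheorem}[Kadets inequality for spherical coverings]\label{Thm:Sph}
Let $n\in\{2,3\}$, and let $B\subset\S^n$ be a ball of radius $R<\pi/2$. If convex bodies $K_1,\dots,K_N\subseteq B$ cover $B$, then
\[
r(K_1)+\dots+r(K_N)\ge R,
\]
with equality if and only if the bodies form a partition of $B$ into slices with a common axis.
\end{MainTheorem}

Akopyan and Karasev \cite[Section 7]{AK} showed that \eqref{Eq:Kadets} fails for a covering of a large hyperbolic disk by two overlapping convex sets, and asked whether it holds for partitions. Our second result answers this question in the same dimensions.

\begin{MainTheorem}[Kadets inequality for hyperbolic partitions]\label{Thm:Hyp}
Let $n\in\{2,3\}$, and let $B\subset\Hh^n$ be a ball of radius $R$. If $K_1,\dots,K_N$ form a convex partition of $B$, then
\[
r(K_1)+\dots+r(K_N)\ge R,
\]
with equality if and only if $N\le2$.
\end{MainTheorem}

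Both theorems are consequences of the following inequality and of its planar version.

\begin{MainTheorem}[Reverse inradius inequality in a ball]\label{Thm:Main}
Let $B\subset M^3(c)$ be a ball, of radius less than $\pi/2$ if $c=1$, and let $\lambda>0$ be the normal curvature of $\partial B$. Then every convex body $K\subseteq B$ satisfies
\begin{equation}\label{Eq:Main}
\lambda\Area(K\cap\partial B)+2c\Vol(K)\le 4\pi\, r(K).
\end{equation}
Equality holds for the intersections of $B$ with half-spaces and, if $c\ge0$, for all slices of $B$.
\end{MainTheorem}

The left-hand side of \eqref{Eq:Main} is a positive measure for $c\ge0$ and a signed measure for $c<0$. This accounts for the difference between Theorems~\ref{Thm:Sph} and~\ref{Thm:Hyp}. For $c=0$, the theorem shows that \eqref{Eq:Kadets} holds in $\R^3$ as soon as the bodies cover the boundary of the ball.

Our starting point is the method used by Drach and Tatarko \cite{DT1} to show that the lens has the largest mean width among $\lambda$-convex bodies with a given inradius. They split the sphere of directions into the Voronoi cells of the touching points of the inscribed ball, pass to polar coordinates in each cell, and compare the cell, ray by ray, with its counterpart for the lens. Comparisons of this type go back to Linhart \cite{Li} and also appear in \cite{BS, AK, DT2}.

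The method does not apply to \eqref{Eq:Main} directly, because the functional is not rotationally symmetric about the center of the inscribed ball of $K$. We apply it instead to the \emph{first variation} of the functional with respect to $B$. This variation turns out to depend only on the trace of $K$ on $\partial B$, and it is given by the same formula for all $c$. A comparison of weighted Voronoi cells with spherical bands then shows that, unless $B\subseteq K$, the ball can be shrunk so that the variation is non-negative.

The argument uses that $\partial B$ is two-dimensional, and we do not settle either problem for $n\ge4$. In these dimensions we obtain the following partial result.

\begin{MainTheorem}[Kadets inequality in $\S^n$ under a symmetry assumption]\label{Thm:Sym}
Let $n\ge2$, let $B\subset\S^n$ be a ball of radius $R<\pi/2$, and let convex bodies $K_1,\dots,K_N$, each lying in an open hemisphere, cover $B$. Denote by $K_i'$ the reflection of $K_i$ in the center of its inscribed ball. If $K_1',\dots,K_N'$ also cover $B$, then $r(K_1)+\dots+r(K_N)\ge R$.
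\end{MainTheorem}

Section~\ref{Sec:Prelim} contains the notation and the known facts that we use. Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Main}, and Theorems~\ref{Thm:Sph} and~\ref{Thm:Hyp} are deduced from it in Sections~\ref{Sec:Sph} and~\ref{Sec:Hyp}. Section~\ref{Sec:Sym}, which is independent of the previous three, contains the proof of Theorem~\ref{Thm:Sym}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Model spaces}
We realize $M^n(c)$ in $\R^{n+1}$, with coordinates $x_0,\dots,x_n$, as the unit sphere, the hyperplane $\{x_0=1\}$, or the upper sheet of the unit hyperboloid. The pair $(\sn t,\cn t)$ stands for $(\sin t,\cos t)$, $(t,1)$, or $(\sinh t,\cosh t)$, respectively, so that
\begin{equation}\label{Eq:Trig}
\sn'=\cn,\qquad \cn'=-c\sn,\qquad \cn^2+c\sn^2=1.
\end{equation}
We write $d$ for the geodesic distance and $B(o,R)$ for the closed ball with center $o$ and radius $R$. Spherical balls are assumed to have radius less than $\pi/2$. The geodesic issuing from $o$ with unit tangent vector $u$ is $t\mapsto(\cn t)\,o+(\sn t)\,u$.

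A \emph{half-space} of $M^n(c)$ has the form $\{\ell\ge0\}$, where $\ell$ is a linear function on $\R^{n+1}$, and a \emph{polyhedron} is an intersection of finitely many half-spaces. Every compact convex subset of a ball is the intersection of a decreasing sequence of polyhedra.

\subsection{The measure $\mu_B$}
For a ball $B\subset M^3(c)$ of radius $R$ and a Borel set $X$, put
\begin{equation}\label{Eq:Mu}
\mu_B(X):=\frac1{4\pi}\left(\frac{\cn R}{\sn R}\Area(X\cap\partial B)+2c\Vol(X\cap B)\right).
\end{equation}
Here $\cn R/\sn R$ is the normal curvature of $\partial B$.

To treat the case $n=2$, we identify $M^2(c)$ with $M^3(c)\cap\{x_3=0\}$. For a disk $B\subset M^2(c)$, let $\hat B\subset M^3(c)$ be the ball with the same center and radius. The nearest-point projection $\pr$ onto $M^2(c)$ deletes the coordinate $x_3$ and rescales, and it maps $\hat B$ onto $B$. We set
\[
\hat X:=\hat B\cap\pr^{-1}(X),\qquad \mu_B(X):=\mu_{\hat B}(\hat X).
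\]
If $X=\{\ell\ge0\}$ is a half-plane, then $\hat X=\hat B\cap\{\ell\ge0\}$, where $\ell$ is extended so as not to depend on $x_3$. For $n=3$, we let $\hat B:=B$ and $\hat X:=X\cap B$.

In both dimensions, $\mu_B$ is a finite signed measure on $B$ that vanishes on subsets of hyperplanes. If $c=1$, then it is a positive measure, and it does not vanish on any non-empty relatively open subset of $B$. By \eqref{Eq:Trig}, $(\sn\cn)'+2c\sn^2=1$, and hence
\begin{equation}\label{Eq:Total}
\mu_B(B)=\sn R\cn R+2c\int_0^R\sn^2t\,dt=R.
\end{equation}

\subsection{Slices}
A slice is bounded by at most two hyperplanes that meet the interior of $B$. We call it an \emph{inner slice} if there are two of them.

\begin{lemma}\label{Lem:Slices}
\begin{enumerate}
\item A slice $S$ of thickness $h$ has $r(S)=h/2$, unless $c=-1$ and $S$ is an inner slice. In the latter case, $r(S)>h/2$.
\item Slices that form a convex partition of $B$ have a common axis.
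\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ball with diameter $I'$ lies in $S$, so $r(S)\ge h/2$. If $S=B$, there is nothing more to prove. If $S$ is cut off by one hyperplane, then all points of $S$ are within distance $h$ of this hyperplane, so $r(S)\le h/2$. For $c\ge0$, an inner slice lies in a plank or in a lune of inradius $h/2$.

Let $c=-1$ and let $S$ be an inner slice. The ball with diameter $I'$ then lies in the interior of $B$. Move its center by a small distance $z>0$ orthogonally to the axis. The distance $s$ from the new center to either hyperplane satisfies $\sinh s=\cosh z\,\sinh(h/2)$. Thus $r(S)>h/2$.

(2) Let $H$ be a hyperplane that meets the interior of $B$ and bounds one of the slices. Some slice adjacent to it on the other side of $H$ has a relatively open part of $H$ on its boundary. This second slice is therefore bounded by $H$, and the axis of both slices is the diameter orthogonal to $H$. Continuing along this diameter in both directions, we exhaust $B$.
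\end{proof}

\subsection{Inscribed balls on the sphere}
The next lemma is standard.

\begin{lemma}\label{Lem:Contact}
Let $K\subset\S^n$ be a convex body in an open hemisphere, and let $B(q,r)$ be its inscribed ball. Then there is a finite set $V\subset\S^n\cap q^\perp$ with $0\in\conv V$ such that
\begin{equation}\label{Eq:Contact}
K\subseteq\tilde K:=\{x\in\S^n:\ \cos r\,\langle x,v\rangle\le\sin r\,\langle x,q\rangle\ \text{ for all } v\in V\}.
\end{equation}
The polyhedron $\tilde K$ has inradius $r$. So does the polyhedron given by the same inequalities in $\S^{n+1}\supset\S^n$.
\end{lemma}

\begin{proof}
Consider the unit vectors $v\perp q$ with $(\cos r)\,q+(\sin r)\,v\in\partial K$. Their convex hull contains $0$, since otherwise the ball could be moved into the interior of $K$. Carath\'eodory's theorem gives a finite subset $V$ with the same property. The hemisphere supporting $K$ at a touching point is tangent to the ball, which gives \eqref{Eq:Contact}. If $B(y,s)\subseteq\tilde K$, in either dimension, then $\sin s\le\sin r\,\langle y,q\rangle-\cos r\,\langle y,v\rangle$ for all $v\in V$. Taking $v$ with $\langle y,v\rangle\ge0$, we get $s\le r$.
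\end{proof}

The following result of \cite{BS}, stated here for $\S^3$, is needed only for the equality case in Theorem~\ref{Thm:Sph}.

\begin{theoremBS}
Every convex body $K\subset\S^3$ satisfies $\Vol(K)\le2\pi\,r(K)$, and equality holds only if $K$ is a lune, that is, an intersection of two hemispheres.
\end{theoremBS}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Main}

Throughout this section, $n\in\{2,3\}$. We will prove that every ball $B\subset M^n(c)$ and every convex body $K\subseteq B$ satisfy
\begin{equation}\label{Eq:Goal}
\mu_B(K)\le r(K).
\end{equation}
For $n=3$, this is \eqref{Eq:Main}.

We say that a polyhedron $P$ \emph{cuts} the ball $B=B(o,R)$ if $P\cap B$ has interior points and $B\not\subseteq P$. In this case,
\[
P\cap B=B\cap\{\ell_1\ge0\}\cap\dots\cap\{\ell_m\ge0\},\qquad m\ge1,
\]
where the hyperplanes $\{\ell_j=0\}$ are distinct and meet the interior of $B$.

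Let $\S^2$ be the unit sphere in the tangent space $T_oM^3(c)$, and denote the area on it by $|\cdot|$. We parametrize $\partial\hat B$ by
\[
x(u):=(\cn R)\,o+(\sn R)\,u,\qquad u\in\S^2.
\]
Normalize $\ell_j$ so that its restriction to $T_oM^3(c)$ is $-\langle\cdot,p_j\rangle$ for a unit vector $p_j$. Note that $p_j\in T_oM^n(c)$. Since $\ell_j$ changes sign on $\partial\hat B$, there is $\rho_j\in(0,\pi)$ such that
\begin{equation}\label{Eq:Ell}
\ell_j(o)=\frac{\sn R}{\cn R}\cos\rho_j,\qquad \ell_j(x(u))=\sn R\,\big(\cos\rho_j-\langle u,p_j\rangle\big).
\end{equation}
Thus the trace of $\hat P$ on $\partial\hat B$ corresponds to
\[
\Omega:=\S^2\setminus(C_1\cup\dots\cup C_m),
\]
where $C_j$ is the open cap with center $p_j$ and radius $\rho_j$. The circles $\partial C_j$ are distinct. The set $\Gamma_j:=\Omega\cap\partial C_j$ consists of finitely many arcs and points, and we let
\[
\beta_j:=\frac{\operatorname{length}(\Gamma_j)}{\sin\rho_j}
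\]
be the total angle that it subtends at $p_j$.

\begin{lemma}\label{Lem:Var}
Suppose that $P$ cuts $B=B(o,R)$. Let $\xi\in T_oM^n(c)$ have length at most $1$, and let $B_t:=B(\exp_o(t\xi),R-t)$ for $0\le t<R$. Then $B_t\subseteq B$, and
\begin{equation}\label{Eq:Var}
4\pi\,\frac{d}{dt}\Big|_{t=0+}\mu_{B_t}(P)=\sum_{j=1}^m\beta_j\big(\cos\rho_j-\langle\xi,p_j\rangle\big)-|\Omega|.
\end{equation}
\end{lemma}

We will choose $\xi$ by means of the functions
\[
g_j(u):=d(u,p_j)-\rho_j,\qquad g:=\min_j g_j
\]
on $\S^2$. Observe that $\Omega=\{g\ge0\}$.

\begin{lemma}\label{Lem:Cells}
Suppose that $\Omega\ne\emptyset$, and let $u^*$ be any point of maximum of $g$. Then
\begin{equation}\label{Eq:Cells}
|\Omega|\le\sum_{j=1}^m\beta_j\big(\cos\rho_j-\langle u^*,p_j\rangle\big).
\end{equation}
Moreover, if $|\Omega|>0$ and equality holds for every choice of $u^*$, then $\Omega$ is the complement of one cap $C_j$, or of two such caps with antipodal centers.
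\end{lemma}

Let us derive \eqref{Eq:Goal} from these lemmas. Fix a ball $B$ of radius $R$, a polyhedron $P$ that meets $B$, and $\varepsilon>0$. Consider the function
\[
\Phi(B'):=\mu_{B'}(P)-\varepsilon R'
\]
on the compact set of all balls $B'\subseteq B$ of radii $R'\ge0$, with $\Phi=0$ when $R'=0$. A plane meets a sphere in a set of area zero, so $\Phi$ is continuous by dominated convergence. Let $B'$ be a ball at which $\Phi$ is maximal.

We claim that $P$ does not cut $B'$. Suppose it does, and apply the notation above to $B'$. If $\Omega=\emptyset$, then the right-hand side of \eqref{Eq:Var} vanishes for every $\xi$. Otherwise, let $\xi$ be the orthogonal projection of $u^*$ onto $T_oM^n(c)$. Then $\langle\xi,p_j\rangle=\langle u^*,p_j\rangle$ for all $j$, so the right-hand side of \eqref{Eq:Var} is non-negative by Lemma~\ref{Lem:Cells}. In both cases the derivative of $\Phi(B'_t)$ at $t=0$ is at least $\varepsilon$, which contradicts maximality.

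Hence either $P\cap B'$ has no interior points, and then $\mu_{B'}(P)=0$, or $B'\subseteq P$, and then $\mu_{B'}(P)=R'\le r(P\cap B)$ by \eqref{Eq:Total}. It follows that
\[
\mu_B(P)-\varepsilon R=\Phi(B)\le\Phi(B')\le r(P\cap B).
\]
Letting $\varepsilon\to0$, we obtain $\mu_B(P)\le r(P\cap B)$.

Now write a convex body $K\subseteq B$ as the intersection of a decreasing sequence of polyhedra $P_k$. Then $\mu_B(P_k)\to\mu_B(K)$ because $\mu_B$ is a finite signed measure, and $r(P_k\cap B)\to r(K)$ by compactness. This proves \eqref{Eq:Goal}.

Finally, each body named in the last sentence of Theorem~\ref{Thm:Main} belongs to a partition of $B$ into slices whose inradii add up to $R$, by Lemma~\ref{Lem:Slices}. The measures of these slices also add up to $R$, so each of them gives equality in \eqref{Eq:Goal}. Theorem~\ref{Thm:Main} is thus reduced to the two lemmas.

\subsection{Proof of Lemma~\ref{Lem:Var}}
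Formula \eqref{Eq:Var} is in the spirit of the Schl\"afli-type formulas of Csik\'os \cite{Cs}. We prove it by a direct computation.

The inclusion $B_t\subseteq B$ follows from the triangle inequality. In particular, $P\cap B_t$ is given by the same inequalities $\ell_j\ge0$. Let $o_t:=\exp_o(t\xi)$, and let $u_t$ be the parallel transport of $u\in\S^2$ along this geodesic. Then $\partial\hat B_t$ is parametrized by
\[
x_t(u):=\cn(R-t)\,o_t+\sn(R-t)\,u_t.
\]
A dot will denote the derivative at $t=0$. We have $\dot o=\xi$ and $\dot u=-c\langle u,\xi\rangle\,o$. Therefore,
\begin{equation}\label{Eq:Vel}
\dot x=f\,\mathbf n+(\cn R)\,\xi^\top,
\end{equation}
where
\[
f(u):=\langle u,\xi\rangle-1,\qquad \xi^\top:=\xi-\langle u,\xi\rangle\,u,\qquad \mathbf n:=-c(\sn R)\,o+(\cn R)\,u.
\]
The vector $\mathbf n$ is the outer unit normal to $\partial\hat B$ at $x(u)$, and $\xi^\top$ is tangent to $\partial\hat B$. Hence the volume $V(t)$ of $\hat P\cap\hat B_t$ satisfies
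\begin{equation}\label{Eq:dV}
\dot V=\sn^2R\int_\Omega f.
\end{equation}

Next, let $A(t)$ be the area of the set $\{u\in\S^2:\ell_j(x_t(u))\ge0\text{ for all }j\}$. At a point $u\in\partial C_j$, write
\begin{equation}\label{Eq:Nu}
p_j=(\cos\rho_j)\,u+(\sin\rho_j)\,\nu.
\end{equation}
Along $\Gamma_j$, the vector $\nu$ is the outer unit conormal of $\Omega$. By \eqref{Eq:Ell} and \eqref{Eq:Trig}, at such a point
\[
\ell_j(\mathbf n)=-\Big(\frac{c\sn^2R}{\cn R}+\cn R\Big)\cos\rho_j=-\frac{\cos\rho_j}{\cn R},\qquad
\ell_j(\xi^\top)=-\sin\rho_j\,\langle\xi,\nu\rangle,
\]
and the gradient of the function $u\mapsto\ell_j(x(u))$ is $-(\sn R\sin\rho_j)\,\nu$. So the $j$-th circle moves in the direction $\nu$ with speed $\ell_j(\dot x)/(\sn R\sin\rho_j)$. Two distinct circles have at most two common points, and therefore the set of points within distance $O(t)$ of both has area $o(t)$. Thus the contributions of the sets $\Gamma_j$ to $\dot A$ add up, and \eqref{Eq:Vel} gives
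\begin{equation}\label{Eq:dA}
\sn R\cn R\,\dot A=-\sum_j\int_{\Gamma_j}\big(f\cot\rho_j+\cn^2R\,\langle\xi,\nu\rangle\big).
\end{equation}

The Laplacian of $u\mapsto\langle u,\xi\rangle$ on $\S^2$ equals $-2\langle u,\xi\rangle$. By the divergence theorem, \eqref{Eq:dV} becomes
\begin{equation}\label{Eq:dV2}
2c\,\dot V=-c\sn^2R\,\Big(2|\Omega|+\sum_j\int_{\Gamma_j}\langle\xi,\nu\rangle\Big).
\end{equation}
By definition, $4\pi\mu_{B_t}(P)=\sn(R-t)\cn(R-t)A(t)+2cV(t)$. Using \eqref{Eq:dA}, \eqref{Eq:dV2} and \eqref{Eq:Trig}, we find that its derivative is
\[
-(\cn^2R-c\sn^2R)\,|\Omega|+\sn R\cn R\,\dot A+2c\,\dot V
=-|\Omega|-\sum_j\int_{\Gamma_j}\big(f\cot\rho_j+\langle\xi,\nu\rangle\big).
\]
By \eqref{Eq:Nu}, the last integrand is the constant $(\langle\xi,p_j\rangle-\cos\rho_j)/\sin\rho_j$. This yields \eqref{Eq:Var}. \qed

\subsection{Proof of Lemma~\ref{Lem:Cells}}
Put $\delta:=g(u^*)\ge0$. By the definition of $g$,
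\begin{equation}\label{Eq:Delta}
\rho_j+\delta\le d(u^*,p_j)\le\pi\qquad\text{for all }j.
\end{equation}
The set $\Omega$ is the union of the weighted Voronoi cells
\[
Q_j:=\{u\in\Omega:\ g(u)=g_j(u)\}.
\]
Introduce polar coordinates $(s,\vartheta)$ centered at $p_j$, and let
\[
E_j:=\{(s,\vartheta):\ (\rho_j,\vartheta)\in\Gamma_j,\ \ \rho_j\le s\le\rho_j+\delta\}.
\]
This is the part over $\Gamma_j$ of the band of width $\delta$ around $C_j$.

We claim that $Q_j\subseteq E_j$. Indeed, let $u=(s,\vartheta)\in Q_j$. Then $0\le s-\rho_j=g(u)\le\delta$. The point $u'=(\rho_j,\vartheta)$ is at distance $g(u)$ from $u$, and $g$ is $1$-Lipschitz. Hence $g(u')\ge0$, that is, $u'\in\Gamma_j$.

The claim and \eqref{Eq:Delta} give
\begin{equation}\label{Eq:Chain}
|\Omega|\le\sum_j|Q_j|\le\sum_j|E_j|=\sum_j\beta_j\big(\cos\rho_j-\cos(\rho_j+\delta)\big)\le\sum_j\beta_j\big(\cos\rho_j-\langle u^*,p_j\rangle\big),
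\end{equation}
which is \eqref{Eq:Cells}.

Now suppose that $|\Omega|>0$ and that equality holds for every $u^*$. The set $J:=\{j:\beta_j>0\}$ is non-empty by \eqref{Eq:Chain}. For each $j\in J$ we have $|Q_j|=|E_j|$, and
\begin{equation}\label{Eq:AllMax}
d(u^*,p_j)=\rho_j+\delta\qquad\text{for every point of maximum }u^*.
\end{equation}
Let $j\in J$, and choose a non-degenerate arc in $\Gamma_j$. The part of $E_j$ over this arc is the closure of its interior, and $Q_j$ is closed. Therefore this part lies in $Q_j$. In particular, its points with $s=\rho_j+\delta$ are points of maximum of $g$.

If $\rho_j+\delta<\pi$ for some $j\in J$, then these points form a non-degenerate arc of a circle centered at $p_j$. By \eqref{Eq:AllMax}, the same arc lies on a circle centered at $p_k$ for every $k\in J$, and so $p_k=\pm p_j$. If $\rho_j+\delta=\pi$ for all $j\in J$, then $p_j=-u^*$ for all $j\in J$. In either case, the set
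\[
W:=\S^2\setminus\bigcup_{j\in J}C_j\supseteq\Omega
\]
is the complement of one cap or of two caps with antipodal centers. The sets $\Gamma_j$ with $j\notin J$ are finite, so the interior of $W$ contains only finitely many boundary points of $\Omega$. It stays connected after these points are removed, and it meets the interior of $\Omega$. Hence $\Omega=W$. \qed

\subsection{The equality case for polyhedra}
We will need the following complement to \eqref{Eq:Goal}.

\begin{lemma}\label{Lem:Rigid}
Let $P$ be a polyhedron such that $K=P\cap B$ is a convex body. If $\mu_B(K)=r(K)$, then $K$ is a slice of $B$.
\end{lemma}

\begin{proof}
We may assume that $P$ cuts $B$. Let us first check that $|\Omega|>0$. Otherwise $r(K)=\mu_B(K)=c\Vol(\hat K)/(2\pi)$, which is impossible for $c\le0$. For $c=1$, the body $\hat K$ lies in an open hemisphere, so it is not a lune, and $r(\hat K)\le r(K)$ by Lemma~\ref{Lem:Contact}. The Bezdek--Schneider inequality then gives $\Vol(\hat K)<2\pi r(K)$, again a contradiction.

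By \eqref{Eq:Goal}, every ball $B'\subseteq B$ satisfies $\mu_{B'}(P)\le r(K)=\mu_B(P)$. Hence the right-hand side of \eqref{Eq:Var} is non-positive for all admissible $\xi$, and equality holds in \eqref{Eq:Cells} for every $u^*$. By Lemma~\ref{Lem:Cells}, one or two of the half-spaces $\{\ell_j\ge0\}$ cut out a slice $S\supseteq K$ such that $\hat S\cap\partial\hat B\subseteq\hat K$. Since $\hat S$ is the convex hull of $\hat S\cap\partial\hat B$, we conclude that $K=S$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Sph}}\label{Sec:Sph}

For $c=1$ the measure $\mu_B$ is positive. By \eqref{Eq:Total} and \eqref{Eq:Goal},
\begin{equation}\label{Eq:Cover}
R=\mu_B(B)\le\sum_i\mu_B(K_i)\le\sum_ir(K_i).
\end{equation}
A partition into slices with a common axis gives equality by Lemma~\ref{Lem:Slices}(1).

Conversely, suppose that $\sum_ir(K_i)=R$. Then $\mu_B(K_i)=r(K_i)$ for all $i$, and $\mu_B(K_i\cap K_j)=0$ for $i\ne j$. Since $\mu_B$ is positive on non-empty relatively open sets, the bodies form a convex partition of $B$. Let $\tilde K_i\supseteq K_i$ be the polyhedron from Lemma~\ref{Lem:Contact}. Then
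\[
\mu_B(\tilde K_i\cap B)\le r(\tilde K_i\cap B)=r(K_i)=\mu_B(K_i),
\]
so $(\tilde K_i\cap B)\setminus K_i$ has no interior points. Thus $K_i=\tilde K_i\cap B$. By Lemma~\ref{Lem:Rigid}, each $K_i$ is a slice, and these slices have a common axis by Lemma~\ref{Lem:Slices}(2). \qed

\begin{remark}
The computation \eqref{Eq:Cover} also shows that $\sum_ir(K_i)\ge kR$ if every point of $B$ lies in at least $k$ of the bodies.
\end{remark}

\section{Proof of Theorem~\ref{Thm:Hyp}}\label{Sec:Hyp}

Any two members of the partition are separated by a hyperplane. Let $P_i$ be the intersection of the $N-1$ resulting half-spaces that contain $K_i$. An interior point of $P_i\cap B$ lies in no $K_j$ with $j\ne i$, and hence it lies in $K_i$. Therefore $K_i=P_i\cap B$. The intersections $K_i\cap K_j$ lie in hyperplanes, on which $\mu_B$ vanishes. So \eqref{Eq:Total} and \eqref{Eq:Goal} give
\[
R=\mu_B(B)=\sum_i\mu_B(K_i)\le\sum_ir(K_i).
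\]

If $N\le2$, then the bodies are slices, none of them inner, and equality holds by Lemma~\ref{Lem:Slices}(1). Conversely, in the case of equality, Lemmas~\ref{Lem:Rigid} and~\ref{Lem:Slices}(2) show that the bodies are slices with a common axis. Their thicknesses add up to $2R$. By Lemma~\ref{Lem:Slices}(1), none of them is an inner slice, and so $N\le2$. \qed

\begin{remark}
Theorem~\ref{Thm:Main} also bounds the possible failure of \eqref{Eq:Kadets} for hyperbolic coverings in terms of the overlap. If convex bodies $K_i\subseteq B$ cover a ball $B\subset\Hh^3$, then their traces cover $\partial B$, and summing \eqref{Eq:Main} gives
\[
\sum_ir(K_i)\ge R-\frac1{2\pi}\Big(\sum_i\Vol(K_i)-\Vol(B)\Big).
\]
\end{remark}

\section{Proof of Theorem~\ref{Thm:Sym}}\label{Sec:Sym}

If a finite set $V\subset\S^n$ satisfies $0\in\conv V$, then the Voronoi cell of each $v\in V$ lies in the hemisphere centered at $v$. This is the inclusion used in \cite{Li, DT1}. Here we use it pointwise, without integrating over the cells.

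\begin{lemma}\label{Lem:Zones}
Let $V_0,\dots,V_N\subset\S^n$ be finite sets with $0\in\conv V_i$, and let $\alpha_0,\dots,\alpha_N>0$ satisfy $\sum_i\alpha_i<\pi/2$. Then there is $x\in\S^n$ such that
\[
d(x,V_i)\le\frac\pi2-\alpha_i\qquad\text{for all }i.
\]
\end{lemma}

When every $V_i$ is a pair of antipodal points, this is equivalent to the theorem of \cite{JP} that zones covering $\S^n$ have total width at least $\pi$.

Let us deduce Theorem~\ref{Thm:Sym}. Write $B=B(o,R)$, let $B(q_i,r_i)$ be the inscribed ball of $K_i$, and let $V_i$ be the set from Lemma~\ref{Lem:Contact}. If $v\in V_i$ and $y\in\S^n$ satisfy $\langle y,v\rangle>\sin r_i$, then $\langle y,q_i\rangle<\cos r_i$, so $y\notin K_i$ by \eqref{Eq:Contact}. The reflection in $q_i$ sends $v$ to $-v$. Hence, for all $v\in V_i$,
\begin{equation}\label{Eq:Two}
K_i\subseteq\{y:\langle y,v\rangle\le\sin r_i\},\qquad K_i'\subseteq\{y:\langle y,-v\rangle\le\sin r_i\}.
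\end{equation}

Suppose that $\sum_ir_i<R$. Choose $\alpha_0>\pi/2-R$ and $\alpha_i>r_i$, $1\le i\le N$, with total sum less than $\pi/2$, and put $V_0:=\{o,-o\}$. For the point $x$ given by Lemma~\ref{Lem:Zones}, one of $x$ and $-x$ lies in $B$. On the other hand, for each $i\ge1$ there is $v\in V_i$ with $\langle x,v\rangle\ge\sin\alpha_i>\sin r_i$. By \eqref{Eq:Two}, $x$ lies in none of the bodies $K_i$, and $-x$ lies in none of the bodies $K_i'$. This contradiction proves the theorem.

\subsection{Proof of Lemma~\ref{Lem:Zones}}
As in \cite{Ban, Ka, OM}, the point is found by optimizing an auxiliary function. For $s\in[0,\pi/2]$, put
\[
\psi_i(s):=\int_0^s\min\Big\{\alpha_i\tau,\ \Big(\frac\pi2-\alpha_i\Big)\Big(\frac\pi2-\tau\Big)\Big\}\,d\tau,
\]
and let $\psi_i$ be constant on $[\pi/2,\pi]$. The function $\psi_i$ is non-decreasing and of class $C^1$. Its second derivative equals $\alpha_i$ on $(0,\pi/2-\alpha_i)$ and $\alpha_i-\pi/2$ on $(\pi/2-\alpha_i,\pi/2)$.

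Let $x$ minimize the function $\sum_i\psi_i(d(\cdot,V_i))$ on $\S^n$, and let $v_i$ be a point of $V_i$ nearest to $x$. Then $d(x,v_i)\le\pi/2$. By monotonicity, $x$ also minimizes the $C^1$ function
\[
G:=\sum_i\psi_i(d(\cdot,v_i)).
\]
Suppose that $d(x,v_k)>\pi/2-\alpha_k$ for some $k$. Let $\gamma$ be the unit-speed geodesic from $x$ towards $v_k$, and put $s_i(t):=d(\gamma(t),v_i)$. For small $t>0$ we have $(\psi_k\circ s_k)''=\alpha_k-\pi/2$.

For $i\ne k$, the function $\psi_i\circ s_i$ is constant where $s_i\ge\pi/2$. Where $s_i<\pi/2$, apart from finitely many values of $t$,
\[
(\psi_i\circ s_i)''=\psi_i''(s_i)\,(s_i')^2+\psi_i'(s_i)\cot s_i\,\big(1-(s_i')^2\big)\le\alpha_i,
\]
because $\psi_i''\le\alpha_i$ and $\psi_i'(s)\cot s\le\alpha_i\,s\cot s\le\alpha_i$. Consequently,
\[
(G\circ\gamma)''\le\sum_i\alpha_i-\frac\pi2<0
\]
for all sufficiently small $t>0$. Since $(G\circ\gamma)'(0)=0$, this contradicts the minimality of $G(x)$. \qed

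\end{document}
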